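\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Almost finite complexes and universal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a countable CW complex. Karasev and Valov proved that $L$ is quasi-finite if some universal compactum of extension dimension $\le[L]$ is an absolute extensor in dimension $[L]$, and left the converse open. We give a necessary and sufficient condition for the existence of such a compactum, and we use Thompson's group to show that the converse is false. We also show that a universal compactum alone does not force quasi-finiteness: one exists in every rational cohomological dimension $n\ge2$.
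\end{abstract}

\maketitle

\section{Introduction}

The Menger compactum is universal for $n$-dimensional compacta and is an absolute extensor in dimension $n$. This paper determines when such a space exists in extension theory. Given a countable CW complex $L$, we ask whether the class $\cC_L$ of metrizable compacta of extension dimension $\le[L]$ has a universal element which is an absolute extensor in dimension $[L]$. It does if $L$ is finite \cite[Theorem 2.5]{ch}. Karasev and Valov \cite{kv} proved that $L$ must be quasi-finite in the sense of \cite{kar}, and left open whether this is enough.

Our main result, Theorem \ref{main}, says that such a compactum exists if and only if $L$ is \emph{almost finite}. This condition, defined in Section 2, concerns maps between finite polyhedra and immediately implies quasi-finiteness. It is strictly stronger. If $\Gamma$ is the commutator subgroup of Thompson's group, then $K(\Gamma,1)\vee S^2$ is quasi-finite, but all compact absolute extensors in the corresponding class are dendrites (Theorem \ref{thompson}). So the question of \cite{kv} has a negative answer.

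Finally we drop the requirement that the universal element be an absolute extensor. In \cite{kv} it is deduced that no universal absolute extensor exists in cohomological dimension $n\ge2$. We prove that, for $n\ge2$ and $G\ne0$, a universal compactum for $\dim_G\le n$ exists if and only if $G$ is a rational vector space (Theorem \ref{cohom}). The case $G=\ZZ$ is West's problem \cite{we}. As far as we know, Rubin \cite{ru} asserts non-existence for every $G\neq 0$; we have not been able to consult his proof. The negative half of Theorem \ref{cohom} should therefore be credited to him, while the positive half contradicts that assertion for $G=\QQ$. For this reason we prove both halves in full. Since $K(\QQ,n)$ is not quasi-finite \cite[Corollary 2.2]{kv1}, neither of the implications
\[
\text{almost finite}\ \Longrightarrow\ \text{quasi-finite}\ \Longrightarrow\ \cC_L\text{ has a universal element}
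\]
can be reversed.

\section{Preliminaries}

Compacta are metrizable and $I=[0,1]$. The letter $L$ denotes a connected, countable, locally finite CW complex. Only its homotopy type matters, so we take it to be simplicial. (For disconnected $L$ the Cantor set is a universal absolute extensor.) A \emph{complex} is a countable cell complex, whose cells need not be attached in order of dimension. Its compact subsets lie in finite subcomplexes, and these are compact ANRs.

Let $\cB$ be either the class $\cC$ of compacta or the class $\cP$ of Polish spaces, and let $\cB_L$ consist of those $Z\in\cB$ with $L\in AE(Z)$. A \emph{$\cB$-pair} is a pair $(Z,A)$ with $Z\in\cB_L$ and $A$ closed in $Z$. A map $\varphi\colon K\to Y$ is \emph{$L$-trivial for $\cB$} if $\varphi f$ extends over $Z$ for every $\cB$-pair $(Z,A)$ and every $f\colon A\to K$. We write $Y\in AE([L],\cB)$ if the identity of $Y$ is $L$-trivial for $\cB$. An \emph{extensor} is a complex in $AE([L],\cC)$.

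We call $L$ \emph{quasi-finite for $\cB$} if every finite subcomplex $P$ lies in a finite subcomplex $P'$ such that the inclusion $P\subset P'$ is $L$-trivial for $\cB$. For $\cB=\cP$ this is quasi-finiteness as defined in \cite{kar}.

A map $q\colon F\to W$ of finite connected polyhedra is \emph{self-extending for $\cB$} if there is a point $*\in F$ with the following property. For every $\cB$-pair $(Z,A)$, every $a\in A$ and every $f\colon(A,a)\to(F,*)$ there is $g\colon(Z,a)\to(F,*)$ with
\[
qg|_A\simeq qf\quad\text{rel } a.
\]
We call $L$ \emph{almost finite for $\cB$} if the inclusion of each finite subcomplex $P\subset L$ is homotopic to a composition
\[
P\longrightarrow F\overset{q}{\longrightarrow}W\longrightarrow L
\]
with $q$ self-extending for $\cB$. Thus the problem $f$ is solved in the same $F$ in which it is posed, but only up to homotopy in $W$.

Adding an isolated point $a$ to $Z$ and $A$, and using homotopy extension, we see that almost finite implies quasi-finite. A countable wedge of finite connected complexes is almost finite: take for $q$ the identity of a finite subwedge.

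We shall use the following standard facts.

\smallskip
(A) The class $\cC_L$ is closed under closed subspaces and limits of inverse sequences, satisfies the countable sum theorem, and contains $I$. The class of extensors is closed under homotopy equivalence and finite products. If subcomplexes $Y_1$, $Y_2$ and $Y_1\cap Y_2$ are extensors, then so is $Y_1\cup Y_2$. Indeed, given $f\colon A\to Y_1\cup Y_2$, write $Z=Z_1\cup Z_2$ with $Z_i$ closed and $Z_i\cap A=f^{-1}(Y_i)$, and extend over $Z_1\cap Z_2$ first. Hence a homotopy pushout of extensors is an extensor.

\smallskip
(B) Let $b\colon E'\to E$ be a map of complexes, $(Z,A)$ a compact pair, and $h\colon A\to E'$, $g\colon Z\to E$ maps with $bh=g|_A$. We can extend $h$ to a closed neighborhood of $A$, and change $g$ off $A$ as little as we wish, so that $bh=g$ on that neighborhood.

\smallskip
(C) A \emph{problem} on a compactum $V$ is a pair $(U,f)$ with $U\subset V$ open and $f\colon\overline U\to L$. A map $v\colon V'\to V$ \emph{solves} it if $fv|_{v^{-1}(U)}$ extends over $V'$. For example, if $W\supset f(\overline U)$ is a finite subcomplex of $L$, the problem is solved by the projection of the compactum
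\[
V(U,f,W)=\{(x,w)\in V\times W: w=f(x)\text{ whenever }x\in U\}.
\]
When an inverse sequence of compacta is built inductively, one can reserve infinitely many steps and prescribe a problem at each, so that the limit lies in $\cC_L$ if the corresponding bonding maps solve these problems. This is because countably many problems on each term suffice up to homotopy, and they can be pulled back to later terms; see \cite[Section 5]{dr}. We then say that we \emph{solve all problems}.

\smallskip
(D) If $F$ is a finite polyhedron, closed subsets of $F\times I^\omega$ have arbitrarily small neighborhoods of the form $N\times I\times I\times\cdots$ with $N\subset F\times I^k$ a finite polyhedron. Such a \emph{prism} deformation retracts onto each of its \emph{slices} $N\times\{c\}$.

\section{Results}

\subsection{Quasi-finite complexes}
Unless $\cB$ is mentioned, ``$L$-trivial'' refers to $\cC$.

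\begin{lem}\label{pair}
Let $L$ be quasi-finite for $\cB$, let $M\in\cC_L$, and let $\mu\colon M\to K$ be a map to a compactum. Then $\mu$ extends to a map $\mu'\colon M'\to K$, where $M\subset M'\in\cC_L$, with the following property. For every $\cB$-pair $(Z,A)$ and all maps $h\colon A\to M$, $g\colon Z\to K$ with $\mu h=g|_A$, there is an extension $h'\colon Z\to M'$ of $h$ with $\mu'h'=g$.
\end{lem}

\begin{proof}
Embed $M$ in $V_0=K\times I^\omega$ over $K$. Suppose that $M\subset V_i$ and that $(U,f)$ is a problem on $V_i$. Choose a finite $P\supset f(\overline U)$ in $L$, an extension $\varphi\colon M\to P$ of $f|_{M\cap\overline U}$, and a finite $W\subset L$ such that $P\subset W$ is $L$-trivial for $\cB$. Embed $M$ in $V_{i+1}=V_i(U,f,W)$ as the graph of $\varphi$. Solve all problems in this way and put $M'=\varprojlim V_i$.

The map $g$ lifts to an extension $g_0\colon Z\to V_0$ of $h$. Given $g_i\colon Z\to V_i$ extending $h$, the maps $\varphi h$ on $A$ and $fg_i$ on $g_i^{-1}(\overline U)$ agree where both are defined. A common extension $Z\to W$ gives a lift $g_{i+1}$ of $g_i$ extending $h$. The $g_i$ define $h'$.
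\end{proof}

Two known special cases \cite{kar,kv1} will be used. For $M=\emptyset$ we get an \emph{invertible} map $M'\to K$, to which every map $Z\to K$ with $Z\in\cB_L$ lifts. For $K$ a point we get an inclusion $M\subset M'$ which is $L$-trivial for $\cB$.

\begin{lem}\label{inter}
Let $L$ be quasi-finite for $\cC$.
\begin{itemize}
\item[(i)] Let $C$ be closed in a compactum $K$, and let $\varphi$ map a neighborhood of $C$ to an ANR $Y$. If $\varphi|_C$ is $L$-trivial, then $\varphi$ is $L$-trivial on some neighborhood of $C$.
\item[(ii)] Every $L$-trivial map $\varphi\colon P\to Y$ of nonempty finite polyhedra extends over some extensor containing $P$ as a subcomplex.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take an invertible $\mu\colon M\to K$ and an $L$-trivial inclusion $M\subset M'$, with $M,M'\in\cC_L$. Extend $\varphi\mu|_{\mu^{-1}(C)}$ to $\psi\colon M'\to Y$. If $N$ is a small closed neighborhood of $C$, then $\psi\simeq\varphi\mu$ on $\mu^{-1}(N)$. Any $f\colon A\to N$ lifts to $M$, and the lift extends to $Z\to M'$. Hence $\varphi f$ is homotopic to an extendable map.

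(ii) For a compactum $C\subset I^\omega$ and an invertible $\mu\colon M\to I^\omega$ with $M\in\cC_L$, let $C'$ be obtained by attaching $M$ to $C$ along $\mu|_{\mu^{-1}(C)}$, as in \cite[Proposition 2.4]{kv1}. The inclusion $C\subset C'$ is $L$-trivial, since a map $A\to C$ extends to $Z\to I^\omega$ and then lifts to $M$.

Form $P\subset P'\subset P''$. By the sum theorem, compact subsets of $P''\setminus P$ lie in $\cC_L$. Retract a closed neighborhood of $P$ in $P''$ onto $P$, and use the $L$-triviality of $\varphi$ on the closure of the complement. This extends $\varphi$ over $P''$, and the extension is $L$-trivial on $P'$. By (i) it extends to an $L$-trivial map on a prism around $P'$ in $I^\omega$. Passing to a slice $P_1$, we factor $\varphi$ up to homotopy into two $L$-trivial maps $P\to P_1\to Y$.

Now repeat the argument with $P_1\to Y$, and so on. The mapping telescope of the $L$-trivial maps $P\to P_1\to P_2\to\cdots$ is an extensor, and $\varphi$ extends over it.
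\end{proof}

\begin{pro}\label{nec}
If every member of $\cC_L$ embeds in a member of $\cC_L\cap AE([L],\cB)$, then $L$ is almost finite for $\cB$.
\end{pro}

\begin{proof}
Let $P\subset L$ be a finite connected subcomplex. By induction on the simplices $\sigma$ of $P$ we construct $\pi\colon\widetilde P\to P$ such that $\widetilde P\in\cC_L$ and each $X_\sigma=\pi^{-1}(\sigma)$ is in $AE([L],\cB)$. Namely, embed $\pi^{-1}(\partial\sigma)$ in a suitable $X_\sigma$ and send the new points to the interior of $\sigma$. Another induction on simplices gives:
\begin{itemize}
\item[$(*)$] If $(Z,A)$ is a $\cB$-pair, $\varphi\colon Z\to P$, and $h\colon A\to\widetilde P$ satisfies $\pi h=\varphi|_A$, then $h$ extends over $Z$ so that $h(\varphi^{-1}(\sigma))\subset X_\sigma$ for all $\sigma$. In particular $\pi h\simeq\varphi$ rel $A$.
\end{itemize}
Embed $\widetilde P$ in some $X\in\cC_L\cap AE([L],\cB)$, and extend $\pi$ to $u\colon X\to W$, where $W\supset P$ is a finite connected subcomplex of $L$. By $(*)$, every map $A\to P$ with $A\in\cB_L$ is homotopic in $W$ to a map through $X$. So $P\subset W$ is $L$-trivial for $\cB$, and $L$ is quasi-finite for $\cB$.

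Let $J$ be the union of $X$ and the mapping cylinder of $\pi$, glued along $\widetilde P$. It is connected. Extend $u$ over $J$ by the projection of the cylinder to $P$. Embed $J$ in $I^\omega$, extend $u$ over a neighborhood, and fix $*\in X$. By Lemma \ref{pair} there is $\mu\colon(M,m)\to(I^\omega,*)$, with $M\in\cC_L$, to which all pointed maps from members of $\cB_L$ lift.

Apply $(*)$ to the preimage of the cylinder in $M$. We get $\lambda\colon\mu^{-1}(J)\to X$, equal to $\mu$ on $\mu^{-1}(X)$, with $u\lambda\simeq u\mu$ rel $m$. Extend $\lambda$ to $M\to X$. As $W$ is an ANR, $u\lambda\simeq u\mu$ rel $m$ on $\mu^{-1}(N)$ for a small connected prism $N$ around $J$.

Let $F$ be the slice of $N$ through $*$, let $r\colon N\to F$ be the projection, and put $q=u|_F$. Then $qr|_P\simeq u|_P$, which is the inclusion. Given $f\colon(A,a)\to(F,*)$, lift it to $\tilde f\colon(A,a)\to(M,m)$ and extend $\lambda\tilde f$ to $g\colon Z\to X$. Then $qrg|_A\simeq u\lambda\tilde f\simeq u\mu\tilde f=qf$ rel $a$. So $q$ is self-extending.
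\end{proof}

\subsection{Block complexes}
A \emph{block complex} is a complex $E$ obtained from $\emptyset$ by successively attaching finitely many \emph{blocks} $S_j\times D_j$ along maps $\varphi_j$ defined on $S_j\times\partial D_j$. Here $S_j$ is an extensor and $D_j$ is a disk of dimension $\ge0$. A \emph{block subcomplex} is a union of open blocks $S_j\times\Int D_j$ which contains the corresponding closed blocks.

We say that $E$ is a block complex \emph{over} $V$, via $p\colon E\to V$, if on each block $p$ depends only on the disk coordinate. Then $p(E)$ is compact. A finite complex is a block complex via any map, with all $S_j$ points.

Let $V$ be metric. A map $b\colon E'\to E$ is \emph{soft over $V$} if the following holds. For every $\cC$-pair $(Z,A)$ and all $h\colon A\to E'$, $g\colon Z\to E$ with $bh=g|_A$, there are extensions $g'\colon Z\to E'$ of $h$ with $pbg'$ arbitrarily close to $pg$. If $E$ is an extensor, then so is $E'$.

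A complex $Y$ is \emph{tame} if for each finite subcomplex $P$ there is an extensor $T$ which is a block complex over $Y$, via some $t$, and contains $P$ as a block subcomplex with $t|_P=\mathrm{id}$. It is enough to factor $P\subset Y$ through such a map $t$ up to homotopy, since a mapping cylinder can be added to $T$.

\begin{lem}\label{cyl}
Let $\pi\colon G\to F$ map a complex to a finite simplicial complex, so that the preimage of each simplex is a subcomplex and an extensor. For any map of $G$ to an extensor $S$, the double mapping cylinder of $F\leftarrow G\to S$ is an extensor.
\end{lem}

\begin{proof}
For a subcomplex $\Sigma\subset F$, let $J_\Sigma$ be the double mapping cylinder of $\Sigma\leftarrow\pi^{-1}(\Sigma)\to S$. It is an extensor if $\Sigma$ is empty or a simplex. The assignment $\Sigma\mapsto J_\Sigma$ preserves unions and intersections, so we conclude by (A) and induction on the number of simplices.
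\end{proof}

The next proof uses a mapping torus, in the spirit of Mather's trick \cite{ma}.

\begin{lem}\label{torus}
If $L$ is almost finite for $\cC$, then $L$ is tame.
\end{lem}

\begin{proof}
Let $q\colon F\to W$ be self-extending. It suffices to extend $q$ over an extensor $T\supset F$ which is a block complex over $W$. Triangulate $F$ with $*$ as a vertex, and let $d=\dim F$.

\emph{Step 1.} Starting from the vertex set $M_0\subset F$, apply Lemma \ref{pair} repeatedly to get $M_0\subset\dots\subset M_{d+1}=M$ in $\cC_L$ over $F$. Embed $M$ in $F\times I^\omega$ over $F$, and let $m\in M_0$ be the point over $*$. Take an $L$-trivial inclusion $M\subset M'\in\cC_L$, and apply the self-extension property to $(M',M)$ and $\pr\colon M\to F$. This gives an $L$-trivial map $\rho\colon(M,m)\to(F,*)$ with $q\rho\simeq q\pr$ rel $m$. By Lemma \ref{inter}(i), both $\rho$ and this homotopy extend over a prism $U$ around $M$ on which $\rho$ is still $L$-trivial.

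For a $k$-simplex $\sigma$, the inclusion
\[
M_k\cap(\sigma\times I^\omega)\subset M_{k+1}\cap(\sigma\times I^\omega)
\]
is $L$-trivial, because $\sigma$ is an absolute retract. Use Lemma \ref{inter}(i) and downward induction on $k$ to choose prisms $U_\sigma\subset U_\sigma^+\subset U$ around these two sets in $\sigma\times I^\omega$, so that $U_\sigma\subset U_\sigma^+$ is $L$-trivial and $U_\tau^+\subset U_\sigma$ for each proper face $\tau$ of $\sigma$. Replace all these prisms, including $U$, by their slices at a common level containing $m$. By Lemma \ref{inter}(ii), the inclusions and the map $\rho$ factor as
\[
U_\sigma\subset S_\sigma\to U_\sigma^+,\qquad U\subset S\overset{r}{\to}F,
\]
where $S_\sigma$ and $S$ are extensors.

We define complexes $G_\sigma$ and maps $\lambda\colon G_\sigma\to U_\sigma^+$, $\pi\colon G_\sigma\to\sigma$ inductively. Let $G_\sigma$ be the mapping cylinder of
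\[
\lambda\colon\bigcup_{\tau\subset\partial\sigma}G_\tau\to U_\sigma\subset S_\sigma .
\]
On $G_\sigma$, let $\lambda$ be the projection to $S_\sigma$ followed by $S_\sigma\to U_\sigma^+$. Extend $\pi$ conically, sending $S_\sigma$ to the barycenter. Then $G=\bigcup G_\sigma$ is a block complex over $F$ via $\pi$, and $\pi^{-1}(\sigma)=G_\sigma\simeq S_\sigma$.

Regard $m$ as a point of $G_{*}=S_{*}$, and put $\kappa=\rho\lambda$. The maps $\pr\lambda$ and $\pi$ are linearly homotopic. Hence there is a homotopy $H_s\colon G\to W$, rel $m$, from $q\kappa$ to $q\pi$. Since $U$ is compact, the paths $s\mapsto H_s(z)$, $z\in G$, are uniformly equicontinuous.

\emph{Step 2.} We turn this homotopy into an equality. Embed $W$ in a Euclidean space, let $\theta$ retract a neighborhood onto $W$, and let $B$ be a cube centered at $0$ with $W+B$ in that neighborhood. Put $F'=F\times B^k$ and identify $F$ with $F\times\{0\}$. Extend $q$ to $q'\colon F'\to W$ by
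\[
q'(x,b_1,\dots,b_k)=y_k,\qquad y_0=q(x),\quad y_j=\theta(y_{j-1}+b_j).
\]
For large $k$ all the vectors $b_j(z)=H_{j/k}(z)-H_{(j-1)/k}(z)$ lie in $B$. Then $\kappa'=(\kappa,b_1,\dots,b_k)\colon G\to F'$ satisfies $q'\kappa'=q\pi$ and $\kappa'(m)=*$.

Let $T$ be obtained from $F'$ by attaching $G\times I$, via $\pi$ at one end and $\kappa'$ at the other, and then attaching a disk along the loop $\{m\}\times I$. Map $T$ to $W$ by $q'$ on $F'$, by $q\pi$ on $G\times I$, and by a constant on the disk. This makes $T$ a block complex over $W$.

\emph{Step 3.} It remains to see that $T$ is an extensor. Its homotopy type is unchanged if we replace $F',\kappa'$ by $F,\kappa$. Now $\kappa$ is the composition of $\lambda\colon G\to S$ and $r$. Let $J$ be the double mapping cylinder of $F\leftarrow G\to S$ with the segment $\{m\}\times I$ collapsed. It is an extensor by Lemma \ref{cyl}. Inserting the mapping cylinder of $r$, we see that $T$ is homotopy equivalent to $J$ with a reduced cylinder over $S$ attached, by the inclusion $S\subset J$ at one end and by $r$ at the other. This is a homotopy pushout of $J\leftarrow S\vee S\to S$, so (A) applies.
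\end{proof}

\begin{lem}\label{solve}
Let $L$ be tame, let $E$ be a block complex over a compactum $V$ via $p$, and let $(U,f)$ be a problem on $V$. Then there are a finite $W\subset L$, a block complex $E'$ over $V(U,f,W)$ via $p'$, and a map $b\colon E'\to E$, soft over $V$, with $\pr p'=pb$. The preimage of any block subcomplex $Y\subset E$ is a block subcomplex, and it is an extensor if $Y$ is.
\end{lem}

\begin{proof}
Extend $f$ to a map of a closed neighborhood $N$ of $\overline U$ into a finite $P\subset L$. Choose $T\supset P$ and $t\colon T\to W\subset L$ as in the definition of tameness.

Triangulate each $D_j$ so that simplices have images of diameter $<\delta$ in $V$, and take as new blocks the sets $S_j\times\sigma$ with $\sigma\not\subset\partial D_j$. Each is attached to blocks with lexicographically smaller $(j,\dim\sigma)$. The number $\nu$ of such pairs does not depend on $\delta$. So the block subcomplex generated by one block has image of diameter at most $2\nu\delta$. For small $\delta$ we can therefore write $E=E_1\cup E_2$, where the $E_i$ are block subcomplexes, $p(E_1)\subset N$ and $p(E_2)\cap U=\emptyset$. Put
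\[
E'=\{(x,fp(x)):x\in E_1\}\cup(E_2\times T)\subset E\times T,\qquad p'=p\times t,
\]
and let $b$ be the projection. The blocks of $E'$ are the product blocks of $E_2\times T$, followed by the blocks of $E_1$ not in $E_2$.

Let $h,g$ be as in the definition of softness. By (B) we may assume that $bh=g$ on a neighborhood of $A$. Let $Z_1$ be the closure of $g^{-1}(E\setminus E_2)$. By continuity, the $T$-coordinate of $h$ equals $fpg$ on $A\cap Z_1$. So these two maps have a common extension $y\colon Z\to T$, and $g'=(g,y)$ is the required map. The same argument applies over $Y$.
\end{proof}

\begin{lem}\label{alltame}
If $L$ is tame, then every extensor $S$ is tame.
\end{lem}

\begin{proof}
Consider a map $\iota\colon P\to S$ of a finite simplicial complex. Start with $E_0=V_0=\operatorname{Cone}(P)$ and solve all problems by Lemma \ref{solve}. We obtain extensors $E_i$ which are block complexes over $V_i$ via $p_i$, and $\varprojlim V_i\in\cC_L$.

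The pullback of $\iota$ to the part of $\varprojlim V_i$ over $P$ extends over the whole limit. Hence, for some $i$, its pullback to the part of $V_i$ over $P$ extends to a map $\psi\colon V_i\to S$. Let $G\subset E_i$ be the preimage of $P$. The preimages of the simplices of $P$ are extensors, so the double mapping cylinder of $P\leftarrow G\subset E_i$ is an extensor by Lemma \ref{cyl}. The maps $\iota$ and $\psi p_i$ make it a block complex over $S$.
\end{proof}

The following lemma is the source of compactness.

\begin{lem}\label{compact}
Let $L$ be tame and let $E$ be a block complex over a compactum $V$ via $p$. Then there is a block complex $E'$ over $E$, via a map $b$ which is soft over $V$.
\end{lem}

\begin{proof}
Let $S_j\times D_j$, $1\le j\le k$, be the blocks of $E$. By downward induction choose finite subcomplexes $P_j\subset S_j$, together with $T_j\supset P_j$ and $t_j\colon T_j\to S_j$ given by Lemma \ref{alltame}, as follows. We take $P_j$ so large that for $i>j$ the compact set $\varphi_i(t_i(T_i)\times\partial D_i)$ meets $S_j\times\Int D_j$ only inside $P_j\times\Int D_j$.

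Let $S_j^+$ be the mapping cylinder of $t_j$ with the segments over $P_j$ collapsed, and let $r_j\colon S_j^+\to S_j$ be its retraction. Build $E^+\supset E$ from the blocks $S_j^+\times D_j$, with attaching maps $\varphi_j(r_j\times\mathrm{id})$. The $r_j$ define a retraction $r\colon E^+\to E$, and there is a homotopy $H_s$ from the identity of $E^+$ to $r$ with $rH_s=r$. By the choice of the $P_j$, the set $E'=\bigcup T_j\times\Int D_j$ is a subcomplex of $E^+$. Multiplying the blocks of $T_j$ by $D_j$ makes $E'$ a block complex over $E$ via $b=r|_{E'}$.

Let $h,g$ be as in the definition of softness. By (B) assume that $bh=g$ on a closed neighborhood of $A$. On it replace $g(z)$ by $H_{s(z)}h(z)$, where $s=0$ on $A$ and $s=1$ on the boundary of the neighborhood. This gives an extension $g^+\colon Z\to E^+$ of $h$ with $rg^+=g$. Put
\[
Y_j=E'\cup\bigcup_{i\le j}S_i^+\times\Int D_i,
\]
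so that $Y_0=E'$ and $Y_k=E^+$. It suffices to show that a map $g\colon(Z,A)\to(Y_j,Y_{j-1})$ can be replaced by a map into $Y_{j-1}$, with no change on $A$ and an arbitrarily small change of $p\circ r\circ g$.

Drop the index $j$ from $S_j^+$, $T_j$ and $D_j$. The complex $Y_j$ is obtained from $Y_{j-1}$ by attaching $S^+\times D$ along
\[
R=(T\times D)\cup(S^+\times\partial D).
\]
Only a finite part of this block meets $g(Z)\setminus Y_{j-1}$. In that part, push a small neighborhood of $R$ into $R$ by a small map fixing $R$. After this change there is a closed set $Z_1\subset Z\setminus A$, with boundary $C$, such that $g(Z\setminus Z_1)\subset Y_{j-1}$ and $g|_{Z_1}$ lifts to a map $(s,e)\colon(Z_1,C)\to(S^+\times D,R)$. Since $p\circ r$ depends only on the $D$-coordinate on the block, it remains to extend $(s,e)|_C$ to a map $Z_1\to R$ whose second coordinate is close to $e$.

By (B), after a small change of $e$, the map $(s,e)|_C$ extends to a map into $R$ on a neighborhood of $C$ in $Z_1$, with second coordinate $e$. Let $Z_2$ be the closure of $e^{-1}(\Int D)$. By continuity $s(C\cap Z_2)\subset T$. Extend $s|_{C\cap Z_2}$ to $Z_2\to T$, and then extend from $C\cup Z_2$ to $Z_1\to S^+$. Together with $e$, this is a map into $R$.
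\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\cB$ be the class of compacta or the class of Polish spaces. The following are equivalent:
\begin{itemize}
\item[(a)] $\cC_L$ has a universal element which belongs to $AE([L],\cB)$.
\item[(b)] Every member of $\cC_L$ embeds in a member of $\cC_L\cap AE([L],\cB)$.
\item[(c)] $L$ is almost finite for $\cB$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{nec}. Assume (c). Then $L$ is tame by Lemma \ref{torus}. Starting from a point, we construct block complexes $E_i$ over compacta $V_i$ via $p_i$. We also construct maps $b_i\colon E_{i+1}\to E_i$, soft over $V_i$, and $v_i\colon V_{i+1}\to V_i$, with $v_ip_{i+1}=p_ib_i$. Each of the following steps is used infinitely often.
\begin{itemize}
\item[(1)] Apply Lemma \ref{solve}. These steps are used to solve all problems.
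\item[(2)] Take $b_i$ from Lemma \ref{compact}, and put $V_{i+1}=b_i(E_{i+1})\subset E_i$, $p_{i+1}=b_i$ and $v_i=p_i|_{V_{i+1}}$.
\item[(3)] Put $E_{i+1}=E_i\times I$ and $V_{i+1}=V_i\times I$.
\end{itemize}
By (1), the compactum $X=\varprojlim V_i$ lies in $\cC_L$. By (2), the maps $p_i$ identify $\varprojlim E_i$ with $X$.

Let $(Z,A)$ be a $\cC$-pair. A map $h\colon A\to X$ gives compatible maps $h_i\colon A\to E_i$. By softness we can choose extensions $g_i\colon Z\to E_i$ of the $h_i$ such that $p_{i+1}g_{i+1}$ and $p_ig_i$ are $2^{-i}$-close in every $V_j$ with $j\le i$. They converge to an extension $g\colon Z\to X$ of $h$. Thus $X\in AE([L],\cC)$.

To embed $Z$ in $X$, take $A=\emptyset$ and fix a sequence of functions $\phi_k\colon Z\to I$ in which each member of a countable point-separating family occurs infinitely often. At the $k$-th step of type (3) put $g_{i+1}=(g_i,\phi_k)$. The corresponding coordinate of $g$ differs from $\phi_k$ by an amount tending to $0$ as $k\to\infty$. Hence $g$ is injective.

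Finally, let $\cB=\cP$. Lemma \ref{pair} gives an inclusion $X\subset X'\in\cC_L$ which is $L$-trivial for $\cP$. Since $X$ is a retract of $X'$, we get $X\in AE([L],\cP)$.
\end{proof}

In particular, (a) holds for every countable wedge of finite complexes. We do not know whether every almost finite complex has the extension type of such a wedge. The two choices of $\cB$ give different conditions: $\bigvee_pK(\ZZ_{(p)},1)$ defines the same class of compacta as $S^1$, but it is not quasi-finite \cite{cdsvv}.

\subsection{Quasi-finiteness is not sufficient}
Thompson's group $\mathbb F$ consists of the piecewise linear homeomorphisms of $I$ with dyadic breakpoints and slopes in $2^{\ZZ}$. We use three facts from \cite{cfp}. The group $\mathbb F$ is finitely presented. Its commutator subgroup $\Gamma$ is perfect and consists of the elements which are the identity near $0$ and $1$. The subgroup $\mathbb F_k$ of elements supported in $[2^{-k},1-2^{-k}]$, $k\ge2$, is conjugate to $\mathbb F$ by a homeomorphism of that interval onto $I$. Consequently
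\[
\Gamma=\bigcup_k\mathbb F_k,\qquad \mathbb F_k\subset[\mathbb F_{k+1},\mathbb F_{k+1}]\cong\Gamma .
\]

\begin{thm}\label{thompson}
The complex $L\simeq K(\Gamma,1)\vee S^2$ is quasi-finite, and every $X\in\cC_L\cap AE([L],\cC)$ is a dendrite. In particular $\cC_L$, which contains the circle, has no universal element in $AE([L],\cC)$.
\end{thm}

\begin{proof}
Let $P\subset K(\Gamma,1)$ be a finite connected subcomplex containing the base point. For some $k$ its inclusion is homotopic to a composition
\[
P\to K([\mathbb F_k,\mathbb F_k],1)\to K(\mathbb F_k,1)\to K(\Gamma,1).
\]
Choose a model $K\supset P$ of the third space with finite $2$-skeleton, so that the last map is the identity on $P$. Let $(Z,A)$ be a $\cP$-pair. The second space is a $K(\Gamma,1)$, so every map $A\to P$ extends to $Z\to K$. Since $\dim Z\le2$, the extension can be chosen in $P\cup K^{(2)}$. The image of this finite complex lies in a finite $P'\subset K(\Gamma,1)$. The argument in (A) shows that $P\vee S^2\subset P'\vee S^2$ is $L$-trivial for $\cP$. So $L$ is quasi-finite.

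Next we construct $Z\in\cC_L$ containing a circle on which every map $Z\to S^1$ has degree $0$. It is a Pontryagin surface of the kind studied in \cite{drr}. Start with a disk $Z_0$. Given a compact orientable surface $Z_i$ and a problem $(U,f)$ on it for $K(\Gamma,1)$, triangulate $Z_i$ finely. Extend $f$ over the simplices meeting $\overline U$, and then over the $1$-skeleton. Since $\Gamma$ is perfect, each remaining triangle can be replaced by an orientable surface with the same boundary over which $f$ extends. This gives $Z_{i+1}\to Z_i$. Solve all problems and put $Z=\varprojlim Z_i$. Then $\dim Z\le 2$, so $Z\in\cC_L$. Every map $Z\to S^1$ factors up to homotopy through some $Z_i$, and hence has degree $0$ on the common boundary circle.

Now let $X\in\cC_L\cap AE([L],\cC)$. A surjection of the Cantor set onto $X$ extends over $I$, so $X$ is a Peano continuum. Suppose that $X$ contains a circle. Extend an essential map of this circle to $u\colon X\to K(\Gamma,1)$, and put $H=u_*\pi_1(X)\ne1$.

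The group $H$ is finitely generated. To see this, cover $X$ by finitely many path connected open sets, so small that $u$ sends the union of any two intersecting ones into a simply connected set. Choose a point in each set, and for each intersecting pair join the two points within the union. The loops of the resulting finite graph represent all of $H$.

Let $x_0$ be the infimum of the points of $I$ moved by the finitely many generators of $H$. The binary logarithm of the right derivative at $x_0$ is a nonzero homomorphism $H\to\ZZ$. Lift $u$ to the covering space $K(H,1)$ and compose with the induced map to $S^1$. We obtain $w\colon X\to S^1$ and a loop $\gamma$ in $X$ with $\deg w\gamma\ne0$. But $\gamma$ extends over $Z$, a contradiction. So $X$ contains no circle, and is a dendrite.
\end{proof}

By Theorem \ref{main}, this $L$ is not almost finite. In particular, it does not have the extension type of a countable wedge of finite complexes.

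\subsection{Cohomological dimension}
Fix $n\ge2$. We use a variant of the Edwards--Walsh resolution \cite{wa}. Let $M$ range over the spheres $S^k$, $-1\le k<n$, and the Moore spaces $S^k\cup_pe^{k+1}$, with $k\ge1$ and $p$ prime. To attach a \emph{Moore cell} to a simplicial complex is to attach the simplicial mapping cone of a simplicial map defined on a triangulation of some $M$. Note that
\begin{equation}\label{moore}
H^{k+1}(\operatorname{Cone}M,M;\Pi)=0\quad\text{for $k\ge n$ and every $\QQ$-vector space $\Pi$}.
\end{equation}

For a finite simplicial complex $K$ we construct $\pi\colon R(K)=\bigcup_\sigma R_\sigma\to K$, with $\pi(R_\sigma)\subset\sigma$, by induction on simplices. For a subcomplex $\Sigma$ write $R_\Sigma=\bigcup_{\sigma\subset\Sigma}R_\sigma$. We obtain $R_\sigma$ from $R_{\partial\sigma}$ by attaching countably many Moore cells, so that all maps $M\to R_\sigma$ become null-homotopic. Then $R_\sigma$ is $(n-1)$-connected, and the cofibration sequences of the Moore spaces show that its homotopy groups are $\QQ$-vector spaces.

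A \emph{Moore subcomplex} of $R(K)$ is a subcomplex made of finitely many Moore cells. There are countably many of them, and each compact subset lies in one.

\begin{lem}\label{rat}
Let $K$ be a finite simplicial complex with $\mesh K>0$.
\begin{itemize}
\item[(i)] If $Y$ is a compactum with $\dim_\QQ Y\le n$, then for every $g\colon Y\to K$ there is a map $g'$ of $Y$ into a Moore subcomplex such that $\pi g'$ is $(\mesh K)$-close to $g$.
\item[(ii)] For every Moore subcomplex $U$ there are a compactum $X_U$ with $\dim_\QQ X_U\le n$ and maps $s\colon U\to X_U$, $t\colon X_U\to K$ such that $ts$ is $(2\mesh K)$-close to $\pi|_U$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $k\ge n$, the rational sphere $S^k_\QQ$ is in $AE(Y)$. Indeed, it is either $K(\QQ,k)$ or a fibration over $K(\QQ,k)$ with fiber $K(\QQ,2k-1)$. Up to homotopy, $R_\sigma$ is built from a wedge of copies of $S^n_\QQ$ by attaching cones over such spheres \cite{su}. By (A) and compactness, $R_\sigma\in AE(Y)$. Now construct $g'$, with $g'(g^{-1}(\sigma))\subset R_\sigma$, by induction on $\sigma$.

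(ii) We first claim that, for any $K$ and any connected subcomplex $\Sigma$, the homotopy fiber of $R_\Sigma\to\Sigma$ is $(n-1)$-connected and rational. By van Kampen's theorem the map is an isomorphism on $\pi_1$. Apply the Mayer--Vietoris argument to the universal covers, using the lifts of the $\sigma$ and $R_\sigma$. It shows that the relative homology vanishes integrally in degrees $\le n$, and mod $p$ in all degrees for every $p$. So the fiber is $(n-1)$-connected and has trivial reduced mod $p$ homology for every $p$. The claim follows.

Put $U_0=K_0=K$, $U_1=U$ and $\pi_0=\pi$. Suppose that a Moore subcomplex $U_i\subset R(K_{i-1})$ is given, and write $U_{i,\sigma}=U_i\cap R_\sigma$. Choose a subdivision $K_i$ of $U_i$ whose simplices have images of diameter $<2^{-i}\mesh K$ in each of $U_i,\dots,U_0$. Let $\pi_i\colon R(K_i)\to U_i$ be the projection.

By the claim and \eqref{moore}, there is no obstruction to extending a homotopy section of $\pi_i$ over a Moore cell of $U_{i,\sigma}$, working in the part of $R(K_i)$ over the subcomplex $U_{i,\sigma}$. By induction on $\sigma$ and on the cells, we get $s_i\colon U_i\to R(K_i)$ and a homotopy $\pi_is_i\simeq\mathrm{id}$ which preserves each $U_{i,\sigma}$. Let $U_{i+1}$ be a Moore subcomplex containing $s_i(U_i)$.

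Let $X_U=\varprojlim(U_i,\pi_i)$, and let $t$ be its projection to $K$. The maps $\pi_{i-1}\pi_is_i$ and $\pi_{i-1}$ send each point of $U_i$ into a common simplex of $K_{i-1}$. Hence the maps $s_i\cdots s_1$ converge to a map $s\colon U\to X_U$ with the stated estimate.

Finally, consider a problem $(O,f)$ on $U_i$ for $K(\QQ,n)$. If $K_i$ is fine enough, then $f$ extends over the subcomplex $\Sigma$ formed by the simplices meeting $\overline O$. By \eqref{moore}, $f\pi_i$ extends from $U_{i+1}\cap R_\Sigma$, which contains the preimage of $O$, over $U_{i+1}$. So we can solve all problems, and then $\dim_\QQ X_U\le n$.
\end{proof}

\begin{pro}\label{exist}
There is a universal compactum for $\dim_\QQ\le n$.
\end{pro}

\begin{proof}
We construct a countable rooted tree. Each node $\nu$ carries a finite polyhedron $U_\nu$, a compactum $X_\nu$ with $\dim_\QQ X_\nu\le n$, and a map $s_\nu\colon U_\nu\to X_\nu$. At the root both spaces are points. The children $\mu$ of $\nu$ correspond to the pairs $(K,U)$, where $K$ is an iterated barycentric subdivision of a fixed triangulation of $U_\nu\times I$, and $U\subset R(K)$ is a nonempty Moore subcomplex. We put $U_\mu=U$, and Lemma \ref{rat}(ii) supplies
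\[
U_\mu\overset{s_\mu}{\longrightarrow}X_\mu\overset{t_\mu}{\longrightarrow}U_\nu\times I .
\]

Enumerate the nodes so that parents precede children. Let $X^k$ be the disjoint union of the first $k$ spaces $X_\nu$. Retract $X^{k+1}$ onto $X^k$ by mapping the new summand $X_\mu$ to its parent $X_\nu$ by $s_\nu\pr t_\mu$. The compactum $X=\varprojlim X^k$ has $\dim_\QQ X\le n$. For every branch $\nu_0,\nu_1,\dots$ it contains a copy of
\[
\varprojlim X_{\nu_j}=\varprojlim\,(U_{\nu_j}\times I).
\]

Let $Y$ be a nonempty compactum with $\dim_\QQ Y\le n$, and take functions $\phi_j\colon Y\to I$ as in the proof of Theorem \ref{main}. Given $g_j\colon Y\to U_{\nu_j}$, Lemma \ref{rat} provides a child $\mu=\nu_{j+1}$ and a map $g_{j+1}\colon Y\to U_\mu$ with $t_\mu s_\mu g_{j+1}$ as close to $(g_j,\phi_j)$ as we wish. If the errors decrease fast enough, these maps converge to a map $Y\to\varprojlim(U_{\nu_j}\times I)$ whose $j$-th $I$-coordinate is $2^{-j}$-close to $\phi_j$. This map is an embedding.
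\end{proof}

For the opposite direction we use Miller's theorem \cite{mi}: if $\Lambda$ is a locally finite group and $\Omega$ is a finite connected CW complex, then $\Map_*(K(\Lambda,1),\Omega)$ is weakly contractible. Its use in dimension theory is due to Dydak and Walsh \cite{dw}, and we follow the method of Levin \cite{le}.

\begin{pro}\label{nonexist}
Let $X$ be a compactum with $d=\dim_{\ZZ/p}X<\infty$. Then some compactum $Y$ with $\dim_\ZZ Y\le2$ does not embed in $X$.
\end{pro}

\begin{proof}
Put $m=d+2$, $M=S^2\cup_pe^3$ and $S=S^m\wedge M$. For a space $B$ write $\widehat B=B_+\wedge M$. A map $\beta\colon B\to S^m$ induces $\hat\beta\colon\widehat B\to S$. The complex $S$, and $\widehat B$ for a finite polyhedron $B$, are finite and simply connected, and their homotopy groups are finite $p$-groups. Say that $\alpha\colon Y\to S^m$ \emph{avoids} $\beta\colon B\to S^m$ if $\hat\alpha$ does not factor through $\hat\beta$ up to homotopy. In that case $\hat\alpha$ is essential.

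\emph{Claim 1. Let $Y$ be a finite polyhedron and $\alpha\colon Y\to S^m$ a map with $\hat\alpha$ essential. Then every map $X_0\to S^m$, with $X_0$ closed in $X$, factors up to homotopy through a map $\beta\colon B\to S^m$ of a finite polyhedron such that $\alpha$ avoids $\beta$.}

Let $S\to S'$ be the Postnikov section retaining the homotopy groups in degrees $\le\dim\widehat Y$. The \v Cech cohomology of $\widehat{X_0}$ with coefficients in finite $p$-groups vanishes above degree $d+3$, and $S'$ is $(d+3)$-connected. So $\widehat{X_0}\to S'$ is null-homotopic. Write $X_0$ as an inverse limit of finite polyhedra. Then $\widehat B\to S'$ is null-homotopic for a sufficiently distant term $B$. Every map $\widehat Y\to S$ through $\hat\beta$ is therefore null-homotopic, which proves the claim.

\emph{Claim 2. Let $Y$ be a finite polyhedron, and let $\alpha\colon Y\to S^m$ avoid maps $\beta_1,\dots,\beta_k$ of finite polyhedra $B_1,\dots,B_k$. Then every problem $(U,f)$ on $Y$ for $K(\ZZ,2)=\mathbb CP^\infty$ is solved by a map $\pi$ of a finite polyhedron such that $\alpha\pi$ avoids $\beta_1,\dots,\beta_k$.}

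Write $Y=Y_1\cup Y_2$, where the $Y_i$ are subpolyhedra, $Y_2\cap U=\emptyset$, and $f$ extends over $Y_1$. Problems matter only up to homotopy, so we take $f$ piecewise linear. For large $r\le\infty$ let
\[
Y^r=\{(y,f(y)):y\in Y_1\}\cup(Y_2\times\mathbb CP^r),
\]
and let $\pi$ be the projection. It solves the problem.

Let $\Omega$ be $S$ or one of the $\widehat{B_j}$. The map $K(\ZZ/p^\infty,1)\to\mathbb CP^\infty$ is a mod $p$ homology equivalence, and $\Omega$ is simply connected with finite $p$-groups as homotopy groups. So $\Map_*(\mathbb CP^\infty,\Omega)$ is weakly contractible by Miller's theorem. It follows that the projection $Y_2\times\mathbb CP^\infty\to Y_2$ induces a weak equivalence on spaces of maps into $\Map_*(M,\Omega)$. By gluing, so does $Y^\infty\to Y$. Hence
\[
[\widehat Y,\Omega]\cong[\widehat{Y^\infty},\Omega]\cong\varprojlim_r\,[\widehat{Y^r},\Omega],
\]
where the second bijection holds because the homotopy groups of $\Omega$ are finite.

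Suppose that $\alpha\pi|_{Y^r}$ fails to avoid $\beta_j$ for every finite $r$. The homotopy classes of factorizations then form an inverse sequence of nonempty finite sets. A thread of this sequence gives a factorization of $\hat\alpha$ through $\hat\beta_j$, a contradiction. So any sufficiently large finite $r$ proves the claim.

Now choose maps $\gamma_k\colon X_k\to S^m$, $k\ge1$, with $X_k$ closed in $X$, such that every map of a closed subset of $X$ to $S^m$ is homotopic to a restriction of some $\gamma_k$. Start with $Y^{(0)}=S^m$ and $\alpha_0=\mathrm{id}$, for which $\hat\alpha_0$ is essential. At step $k$, use Claim 1 to factor $\gamma_k$ through a map $\beta_k$ avoided by $\alpha_{k-1}$. Then use Claim 2 to solve a prescribed problem by $\pi\colon Y^{(k)}\to Y^{(k-1)}$, so that $\alpha_k=\alpha_{k-1}\pi$ avoids $\beta_1,\dots,\beta_k$. Solving all problems, we get $Y=\varprojlim Y^{(k)}$ with $\dim_\ZZ Y\le2$.

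If $Y$ were embedded in $X$, the projection $Y\to S^m$ would factor up to homotopy through some $\gamma_k$, and hence through $\beta_k$. The same would hold for $\alpha_i$ for some $i\ge k$. This is impossible, since $\alpha_i$ avoids $\beta_k$.
\end{proof}

\begin{thm}\label{cohom}
Let $G$ be a nonzero abelian group and $n\ge2$. The class of compacta $X$ with $\dim_GX\le n$ has a universal element if and only if $G$ is a vector space over $\QQ$.
\end{thm}

\begin{proof}
We use the Bockstein theorem and inequalities for compacta \cite{dr}. If $G$ is a $\QQ$-vector space, then $\dim_G=\dim_\QQ$, and Proposition \ref{exist} applies. Otherwise the Bockstein basis of $G$ contains $\ZZ_{(p)}$, $\ZZ/p$ or $\ZZ/p^\infty$ for some prime $p$, and so
\[
\dim_{\ZZ/p}\le\dim_G+1,\qquad\dim_G\le\dim_\ZZ .
\]
A universal element would thus have finite $\dim_{\ZZ/p}$ and would contain all compacta with $\dim_\ZZ\le2$. This contradicts Proposition \ref{nonexist}.
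\end{proof}

\begin{thebibliography}{99}

\bibitem{cfp} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{cdsvv} M.~Cencelj, J.~Dydak, J.~Smrekar, A.~Vavpeti\v c and \v Z.~Virk, \emph{Compact maps and quasi-finite complexes}, arXiv:math/0608748.

\bibitem{ch} A.~Chigogidze, \emph{Infinite dimensional topology and shape theory}, in: Handbook of Geometric Topology, North-Holland, 307--371.

\bibitem{dr} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.

\bibitem{drr} A.~N.~Dranishnikov and D.~Repov\v s, \emph{Cohomological dimension with respect to perfect groups}, Topology Appl. \textbf{74} (1996), 123--140.

\bibitem{dw} J.~Dydak and J.~J.~Walsh, \emph{Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology \textbf{32} (1993), 93--104.

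\bibitem{kar} A.~Karasev, \emph{On two problems in extension theory}, arXiv:math/0312269.

\bibitem{kv1} A.~Karasev and V.~Valov, \emph{Extension dimension and quasi-finite CW-complexes}, arXiv:math/0405199.

\bibitem{kv} A.~Karasev and V.~Valov, \emph{Universal absolute extensors in extension theory}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2473--2478.

\bibitem{le} M.~Levin, \emph{Some examples in cohomological dimension theory}, Pacific J. Math. \textbf{202} (2002), 371--378.

\bibitem{ma} M.~Mather, \emph{Counting homotopy types of manifolds}, Topology \textbf{4} (1965), 93--94.

\bibitem{mi} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{ru} L.~R.~Rubin, \emph{The paucity of universal compacta in cohomological dimension}, Topology Appl. \textbf{228} (2017).

\bibitem{su} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

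\bibitem{wa} J.~J.~Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, Lecture Notes in Math. \textbf{870}, Springer, 1981, 105--118.

\bibitem{we} J.~E.~West, \emph{Open problems in infinite dimensional topology}, in: Open Problems in Topology, North-Holland, 1990.

\end{thebibliography}

\end{document}
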